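\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

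\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[Noetherianity for direct limits of simple groups]{Topological noetherianity for direct limits of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be the union of an arbitrary chain of finite dimensional simple Lie algebras in characteristic zero. We prove that the dual of any representation built from tensor powers of $\fg$ is topologically noetherian. This was known for the adjoint representation itself, and for the three algebras $\fsl_\infty$, $\fso_\infty$ and $\fsp_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An infinite dimensional variety with enough symmetry can often be defined by finitely many orbits of equations. Let $G$ be a group acting on a vector space $E$ over an algebraically closed field $\bk$. The elements of $\Sym(E)$ are functions on the dual space $\hat{E}$, and their zero sets define a topology on it. One calls $\hat{E}$ {\bf topologically $G$-noetherian} if its $G$-stable closed subsets satisfy the descending chain condition. Draisma \cite{draisma} established this property for polynomial representations of $\GL_\infty$, and Eggermont and Snowden \cite[Theorem~1.2]{es} extended his result as follows.

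\begin{theorem}[Draisma, Eggermont--Snowden] \label{thm:es}
Let $G$ be $\GL_\infty$, $\bO_\infty$ or $\Sp_\infty$. Let $E$ be a subquotient of a finite direct sum of tensor products of copies of the standard representation and its restricted dual. Then $\hat{E}$ is topologically $G$-noetherian.
\end{theorem}

Later work has allowed larger representations \cite{nekrasov,spin} and an additional symmetric group \cite{symgl,danelon}. In all of it, the classical groups are embedded in one another as corners. There are, however, uncountably many direct limits of simple groups. The group $\SL_{2^\infty}$ is formed using the embeddings $g \mapsto \mathrm{diag}(g,g)$, and one can just as well iterate the maps $\SL(V) \to \SL(\Sym^2 V)$.

Bik \cite{bik} posed the noetherianity question for a general sequence of groups and representations. He answered it for the adjoint representation of a limit of diagonal embeddings, a class that includes $\SL_{2^\infty}$. In characteristic zero, the adjoint representation of an arbitrary limit is covered by the results of Penkov and Petukhov on Poisson ideals \cite[\S 3]{pp}. To our knowledge, the question has remained open for higher tensor powers, already for bilinear forms on $\fsl_{2^\infty}$.

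\subsection{The main theorem}

From now on $\bk$ has characteristic zero. A Lie algebra $\fg$ is {\bf locally simple} if it is the union of a strictly increasing chain $\fg_1 \subset \fg_2 \subset \cdots$ of finite dimensional simple subalgebras. Such a chain is called an {\bf exhaustion}. We write $G$ for the direct limit of the corresponding simply connected groups. A $\fg$-module is {\bf tensorial} if it is a subquotient of a finite direct sum of tensor powers $\fg^{\otimes n}$, with $n \ge 0$.

Our result places no condition on the embeddings:

\begin{theorem} \label{thm:main}
Let $\fg$ be a locally simple Lie algebra and let $E$ be a tensorial $\fg$-module. Then the $\fg$-stable radical ideals of $\Sym(E)$ satisfy the ascending chain condition. In particular, $\hat{E}$ is topologically $G$-noetherian.
\end{theorem}

The second statement follows from the first, since the ideal of a $G$-stable set is $\fg$-stable and radical. Thus any conjugation-invariant system of polynomial equations on multilinear forms on $\fg$ follows from finitely many orbits of equations. There are many such systems. For $\fg=\fsl_{2^\infty}$ the only nonempty stable closed subsets of $\hat{\fg}$ are $\{0\}$ and $\hat\fg$, whereas among bilinear forms one has, for each $r$, the closure of the set of forms
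\[
(x,y) \mapsto \lambda(xy)+\lambda'(yx)+\textstyle\sum_{a=1}^r \alpha_a(x) \beta_a(y).
\]
Here $\lambda,\lambda',\alpha_a,\beta_a$ are linear forms on the algebra of matrices.

The proof has two independent halves. For most $\fg$, we show that a stable ideal is determined by those of its elements that are supported in a corner of bounded size of a very large $\fg_j$. An ultraproduct then reduces the problem to Theorem~\ref{thm:es}. This fails for $\fsl_{2^\infty}$ and its relatives. For these we argue by induction on the tensor degree, passing at each step to the centralizer of a finite dimensional subalgebra.

Besides Theorem~\ref{thm:es}, we use a theorem of Penkov and Petukhov (Theorem~\ref{thm:pp}). Lemma~\ref{lem:derivative} is a version of the key lemma of \cite{draisma}. The reduction to prime ideals in \S\ref{s:pure} is the classical argument of Ritt and Raudenbush \cite[Ch.~VII]{kaplansky}; for its use with Poisson ideals, see \cite{ls}. Downward diagrams play a central role in \cite{ss}, and the subspaces $Z_p$ of \S\ref{s:prelim} are analogous to the off-diagonal blocks used in \cite{bik}.

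\subsection{Possible generalizations}

We do not treat positive characteristic, where Theorem~\ref{thm:es} and most cases of Bik's theorem remain true. Both halves of our proof use semisimplicity. Nor do we treat modules that are not tensorial, such as direct limits of standard representations.

One can also ask about ideals that are not radical. The comparison in Proposition~\ref{prop:transfer} holds for all stable ideals. For the algebras covered there, the question therefore reduces to the same question for $\fsl_\infty$, $\fso_\infty$ and $\fsp_\infty$.

\subsection{Outline}

In \S\ref{s:red}, we divide locally simple Lie algebras into pure and impure ones. The impure case is proved in \S\ref{s:impure}. The tools for the pure case are developed in \S\ref{s:prelim}, and that case is proved in \S\ref{s:pure}. In \S\ref{s:counter}, we show that the theorem does not extend to all simple limits of semisimple Lie algebras, and that the method of \S\ref{s:impure} cannot handle the pure case.

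\section{Reduction to two cases} \label{s:red}

Call a module $E$ over a Lie algebra {\bf radically noetherian} if the stable radical ideals of $\Sym(E)$ satisfy the ascending chain condition. This property passes to quotients of $E$, by pulling back ideals. It passes to a submodule $E'$ by extending ideals, since $\Sym(E)$ is a polynomial ring over $\Sym(E')$. It is therefore enough to prove Theorem~\ref{thm:main} for
\[
E=E(\fg)=\fg^{\otimes n_1} \oplus \cdots \oplus \fg^{\otimes n_t}.
\]

We may also assume that $\bk=\bC$. Indeed, suppose $I_1 \subsetneq I_2 \subsetneq \cdots$ is a chain of stable radical ideals, and pick $f_m \in I_{m+1} \setminus I_m$. The $\fg_j$ and the $f_m$ are all defined over a countable algebraically closed subfield $\bk_0$. Intersecting with the $\bk_0$-form of $\Sym(E)$ gives a strict chain of stable radical ideals over $\bk_0$. It remains such a chain after extending scalars along an embedding $\bk_0 \to \bC$.

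Fix a nonprincipal ultrafilter on the positive integers; ``almost all $j$'' will refer to it. Let $K$ be the corresponding ultrapower of $\bk=\bC$. It is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\bC$ over any countable subfield of $\bC$.

Passing to a subsequence, we will always assume that the members of an exhaustion have a single classical type: $\fg_j=\fs(V_j)$, where $\fs$ is $\fsl$, $\fso$ or $\fsp$, and $\dim V_1 \ge 7$. The embedding $\fg_j \subset \fg_{j+1}$ is {\bf diagonal} \cite{bz} if
\begin{equation} \label{eq:diag}
V_{j+1} \cong V_j^{\oplus l_j} \oplus (V_j^*)^{\oplus r_j} \oplus \bk^{\oplus z_j}
\end{equation}
as $\fg_j$-modules. We call $\fg$ {\bf diagonal} if it has an exhaustion by diagonal embeddings, and {\bf pure} if it has one in which moreover every $z_j$ is zero. Otherwise $\fg$ is {\bf impure}; this includes all non-diagonal algebras. We need the following result from \cite{pp}, which was conjectured by Baranov.

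\begin{theorem}[Penkov--Petukhov] \label{thm:pp}
Let $\fg$ be a locally simple Lie algebra over an algebraically closed field of characteristic zero. If $\fg$ is not diagonal, then the augmentation ideal is the only nonzero proper two-sided ideal of $U(\fg)$.
\end{theorem}

Write $U^+_n(\fg_i) \subset U(\fg_i)$ for the span of the products of between $1$ and $n$ elements of $\fg_i$.

\begin{lemma} \label{lem:far}
An impure $\fg$ has an exhaustion with the following property. Given $i$, $n$ and $c$, for almost all $j$ the operator $1-w$ on $V_j$ has rank greater than $c$ for every $w \in U^+_n(\fg_i)$.
\end{lemma}

\begin{proof}
If $\fg$ is diagonal, take an exhaustion by diagonal embeddings. Then $z_j>0$ infinitely often, so the dimension of the space of $\fg_i$-invariants in $V_j$ tends to infinity. The operator $1-w$ is the identity on this space.

If $\fg$ is not diagonal, take any exhaustion. Suppose that for almost all $j$ there is $w_j \in U^+_n(\fg_i)$ with $\rk(1-w_j) \le c$ on $V_j$. The $w_j$ define an element $w$ of the augmentation ideal of $U(\fg \otimes K)$. The elements of this algebra that act with finite rank on the ultraproduct of the $V_j$ form a proper two-sided ideal. It contains $1-w$, so it is neither zero nor the augmentation ideal. Thus $\fg \otimes K$ is diagonal by Theorem~\ref{thm:pp}. But $\fg$ is defined over a countable subfield, over which $K$ is isomorphic to $\bC$. Hence $\fg$ is diagonal, a contradiction.
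\end{proof}

\section{The impure case} \label{s:impure}

Let $\fg$ be impure, with an exhaustion as in Lemma~\ref{lem:far}. By a {\bf corner} of a space $V$ of type $\fs$ we mean a nondegenerate subspace $V_0$ if $\fs$ is $\fso$ or $\fsp$, and a subspace with a chosen complement if $\fs=\fsl$. A corner gives inclusions $\End(V_0) \subset \End(V)$ and $\fs(V_0) \subset \fs(V)$. In each $V_j$, choose nested corners $\bk^2 \subset \bk^4 \subset \cdots$, as far as the dimension allows. For each even $\ell$ and all large $j$ we obtain embeddings $\iota_j \colon \fs(\bk^\ell) \to \fg_j$, compatible as $\ell$ varies. Let $\fs_\infty$ be the union of the $\fs(\bk^\ell)$, and put
\[
S=\Sym(E(\fg)), \qquad \tilde{S}=\Sym(E(\fs_\infty)) \otimes K.
\]
An element of $\tilde{S}$ is represented by a sequence $(f_j)$ lying in a finite dimensional subspace of $\Sym(E(\fs_\infty))$. For an ideal $I$ of $S$, let $\tilde{I}$ consist of those $(f_j)$ such that $\iota_j(f_j) \in I$ for almost all $j$. It is clear that $\tilde{I}$ is an ideal, that it is radical if $I$ is, and that it is $\fs_\infty$-stable if $I$ is $\fg$-stable. The goal of this section is:

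\begin{proposition} \label{prop:transfer}
Let $I$ and $I'$ be $\fg$-stable ideals of $S$. Then $I' \subset I$ if and only if $\tilde{I}' \subset \tilde{I}$.
\end{proposition}

We first explain how this gives the theorem.

\begin{corollary}
Theorem~\ref{thm:main} holds if $\fg$ is impure.
\end{corollary}

\begin{proof}
A strictly ascending chain of stable radical ideals in $S$ yields one in $\tilde{S}$. An $\fs_\infty$-stable ideal of $\tilde{S}$ is stable under $\GL_\infty$, $\bO_\infty$ or $\Sp_\infty$ over $K$, respectively. Indeed, on tensors supported in $K^\ell$, an element of $\GL_\ell$ or $\bO_\ell$ acts as some element of $\SL_{\ell+2}$ or $\SO_{\ell+2}$. As $K$ is uncountable and $\tilde{S}$ is countably generated, a radical ideal of $\tilde{S}$ is determined by its zero set. The chain thus contradicts Theorem~\ref{thm:es} over $K$.
\end{proof}

A {\bf tensor space} $T(V)$ is a finite direct sum of spaces $\End(V)^{\otimes n}=(V \otimes V^*)^{\otimes n}$. Such a summand has $2n$ tensor factors $V$ or $V^*$, which we call legs. For $\fso$ and $\fsp$ we identify $V^*$ with $V$. For $\fsl$, pairs of legs always consist of one leg of each kind, and permutations preserve the kind.

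A {\bf downward map} between tensor spaces is a matrix of formal linear combinations of operations that contract some pairs of legs and permute the rest. It can be evaluated on any $V$ of type $\fs$, compatibly with corners, and downward maps are closed under composition. An {\bf insertion} $u \colon \End(V)^{\otimes m} \to \End(V)^{\otimes n}$ is specified by $n-m$ disjoint pairs of legs of the target, called its cups. It places the identity of $V$ on each cup, and its argument on the remaining legs, in order. By the fundamental theorems of invariant theory \cite{weyl,gw}, if $\dim V$ is large compared with the numbers of legs, then each $\fs(V)$-linear map $T(V) \to \End(V)^{\otimes n}$ has a unique expression
\begin{equation} \label{eq:brauer}
\textstyle\sum_u u \circ \delta_u, \qquad \text{$u$ an insertion, $\delta_u$ downward.}
\end{equation}

For a subspace $W \subset \End(V)$, let $W(m) \subset \End(V)^{\otimes m}$ be the span of all tensors obtained from $W^{\otimes m}$ by permuting legs.

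\begin{lemma} \label{lem:cups}
Let $W \subset \End(V)$ have dimension at most $b$, and assume it is closed under adjoints if $\fs$ is $\fso$ or $\fsp$. Suppose $\rk(1-w)>4n(b+1)^2$ for all $w \in W$. If $\sum_u u(t_u)=0$ in $\End(V)^{\otimes n}$, with each $t_u$ in the appropriate $W(m)$, then all $t_u$ vanish.
\end{lemma}

\begin{proof}
Suppose not, and choose $u$ with as many cups as possible such that $t_u \ne 0$. View tensors as multilinear forms in vectors and covectors. Choose vectors and covectors, one for each leg outside the cups of $u$, on which $t_u$ is nonzero.

We now choose a tensor $\theta_a \in V^* \otimes V$ for each cup $a$ of $u$ in turn. Let $V' \subset V$ and $V'' \subset V^*$ be the subspaces orthogonal, under every form in $W+\bk 1$, to all vectors and covectors used so far. We will use at most $2n(b+1)$ of these, so $V'$ and $V''$ have codimension at most $2n(b+1)^2$. By the rank hypothesis, no form $1-w$ vanishes on $V'' \times V'$. Hence there is $\theta_a \in V'' \otimes V'$ that takes the value $1$ on the identity and $0$ on $W$. We can take it to be a sum of at most $b+1$ pure tensors, whose factors now count as used.

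Evaluate the relation on the $\theta_a$ and the first vectors and covectors. Each $u'(t_{u'})$ is a linear combination of matchings of the legs, in which the cups of $u'$ carry the identity and the other pairs carry elements of $W$. Such a term evaluates to zero unless each cup of $u$ is a pair of the matching and is a cup of $u'$. By maximality, only $u(t_u)$ contributes. Its value is nonzero, a contradiction.
\end{proof}

\begin{lemma} \label{lem:corner}
For each tensor space $T$ there is an even integer $\ell$ with the following property. Let $\xi$ be a linear combination of tensor products of elements of $\fg_i$, regarded as an element of $T(V_j)$ for each $j \ge i$. Then, for almost all $j$, the $\fg_j$-submodule $Y$ generated by $\xi$ is generated by $Y \cap T(\bk^\ell)$.
\end{lemma}

\begin{proof}
Let $n$ be the largest tensor power occurring in $T$. Choose $\ell$ so that \eqref{eq:brauer} is valid in dimension at least $\ell$ for maps between tensor spaces with powers at most $n$.

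We first show that $Y$ is the kernel of a downward map. Let $W$ be the image of $U_n^+(\fg_i)$ in $\End(V_j)$. Contracting legs of $\xi$ produces products and traces of elements of $\fg_i$, so a downward map sends $\xi$ into a sum of spaces $W(m)$. By Lemma~\ref{lem:far}, Lemma~\ref{lem:cups} applies to $W$ for almost all $j$. By semisimplicity, $Y$ is the kernel of an endomorphism of $T(V_j)$. Write its components in the form \eqref{eq:brauer}. Lemma~\ref{lem:cups} shows that each $\delta_u$ kills $\xi$. Thus $Y=\ker \delta$, where $\delta$ is the direct sum of all the $\delta_u$.

Let $Y' \subset Y$ be the submodule generated by $Y \cap T(\bk^\ell)$. For large $j$, the same argument with $W=\End(\bk^\ell)$ shows that $Y'=\ker \delta'$ for a downward map $\delta'$. On $T(\bk^\ell)$ we have $\ker \delta \subset \ker \delta'$, so there $\delta'=\beta \circ \delta$ for some $\fs(\bk^\ell)$-linear map $\beta$. Expand $\beta$ as in \eqref{eq:brauer}, and let $\epsilon$ be its part without cups. Uniqueness in \eqref{eq:brauer} gives $\delta'=\epsilon \circ \delta$ as formal downward maps. This identity then holds on $T(V_j)$, and so $Y \subset Y'$.
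\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
One direction is clear. For the other, suppose $\xi \in I' \setminus I$, say $\xi \in \Sym^{\le D}(E(\fg_i))$. Symmetrization embeds $\Sym^{\le D}(E(\fs(V)))$ in a tensor space $T(V)$, and its intersection with $T(V_0)$ is $\Sym^{\le D}(E(\fs(V_0)))$ for any corner $V_0$. Take $\ell$ and $Y$ as in Lemma~\ref{lem:corner}. Then $Y$ is contained in $I'$ but not in $I$. Since $I$ is stable, for almost all $j$ there is $f_j \in \Sym^{\le D}(E(\fs(\bk^\ell)))$ with $\iota_j(f_j) \in I' \setminus I$. The sequence $(f_j)$ belongs to $\tilde{I}' \setminus \tilde{I}$.
\end{proof}

\section{Preliminaries on the pure case} \label{s:prelim}

In this section and the next, $\fg$ is pure, and we fix an exhaustion satisfying \eqref{eq:diag} with all $z_j=0$.

\subsection{Algebras with involution}

For $\fso$ and $\fsp$, let $A_j=\End(V_j)$, with the adjoint involution~$*$. For $\fsl$, let $A_j=\End(V_j) \times \End(V_j^*)$, with $(a,b)^*=({}^tb,{}^ta)$. In each case $\fg_j$ consists of skew elements of $A_j$ and generates it. By \eqref{eq:diag}, the inclusion $\fg_j \subset \fg_{j+1}$ extends to a unital embedding $A_j \subset A_{j+1}$ that respects $*$. Let $A$ be the union. For $\fsl$, we pass to a subsequence so that $l_jr_j$ is either always zero or never zero. Then in every case $A$ is simple, or is the product of two simple algebras whose identity elements lie in $A_1$.

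Let $\fh^{(i)}$ be the Lie algebra of skew elements of $A$ that commute with $A_i$. It acts on $A$ by commutators. An $\fh^{(i)}$-module has {\bf order at most $d$} if it is a subquotient of a finite direct sum of modules $A^{\otimes n}$ with $n \le d$.

For the rest of this section, fix $i$. Put $B=A_i$ and $\fh=\fh^{(i)}$, let $C$ be the centralizer of $B$ in $A$, and let $C_j=C \cap A_j$. For $j>i$, the Lie algebra $\fh \cap A_j$ belongs to a connected group $H_j$, described as follows.
\begin{itemize}
\item For $\fso$ and $\fsp$, we have $V_j=V_i \otimes L$ with $L$ an orthogonal space. Then $C_j=\End(L)$ and $H_j=\SO(L)$.
\item For $\fsl$, we have $V_j=(V_i \otimes L) \oplus (V_i^* \otimes L')$. The simple $C_j$-modules are the nonzero spaces among $L$, $L'$ and their duals, and $H_j=\GL(L) \times \GL(L')$.
\end{itemize}
Thus the simple $C_j$-modules carry natural pairings, for which $*$ is the adjoint. Let $C_j \otimes C_j$ act on $A_j$ by $(c \otimes c')a=ca{c'}^*$. A skew element $y$ then acts by $\ad y=y \otimes 1+1 \otimes y$. A choice of matrix units in $B$ decomposes $A_j$ into {\bf blocks} $X \otimes X'$, where $X$ and $X'$ are simple $C_j$-modules. The number of blocks is bounded independently of $j$. Hence $A_j^{H_j}$ has bounded dimension, and it is a complement to $[\fh \cap A_j,A_j]$. It follows that $A^{\fh}$ and $A/[\fh,A]$ are finite dimensional, and that $A^{\fh} \cap [\fh,A]=0$.

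Let $\Lambda$ be the algebra of operators on $A$ generated by $*$ and by left and right multiplication by $B$. It commutes with $\fh$. It is finite dimensional and semisimple, being a quotient of $(B \otimes B) \rtimes \mathbf{Z}/2$. We fix a $\Lambda$-stable complement $N$ to $A^{\fh}$ in $A$ that contains $[\fh,A]$. It is automatically $\fh$-stable.

\subsection{Idempotents}

An idempotent $e \in C$ is {\bf full} if $be \ne 0$ for all nonzero $b \in B$. In that case,
\begin{equation} \label{eq:large}
\min \{ \dim eX : \text{$X$ a simple $C_j$-module} \} \to \infty \quad \text{as $j \to \infty$.}
\end{equation}
To see this, let $f$ be a primitive central idempotent of $B$. Then $fe$ is a nonzero element of a simple factor of $A$, whose identity is therefore a sum of some number $m$ of elements $a\, fe\, a'$. For large $j$, the rank of $fe$ on $V_j$ or $V_j^*$ is thus at least $\dim(V_j)/m$ whenever that factor acts nontrivially. This gives \eqref{eq:large}.

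An idempotent $p \in C$ is {\bf isotropic} if $pp^*=p^*p=0$. We then put
\[
Z_p=pAp^*.
\]
This is a $\Lambda$-submodule of $A$ with $Z_pZ_p=0$. It lies in $[\fh,A] \subset N$, since $[p-p^*,z]=2z$ for $z \in Z_p$. If $p \in C_j$, then $Z_p \cap A_j$ is the sum of the subspaces $pX \otimes pX'$ of the blocks.

\begin{lemma} \label{lem:supply}
Let $j \ge i$ and $r \ge 1$. There are full isotropic idempotents $p_1, \ldots, p_r$ and elements $u_s \in Z_{p_s}$, all commuting with $A_j$, such that:
\begin{enumerate}
\item the $2r$ idempotents $p_s$ and $p_s^*$ are mutually orthogonal;
\item for each $s$, the map $(a,a') \mapsto au_s+a'u_s^*$ is injective on $A_j \oplus A_j$.
\end{enumerate}
Moreover, every finite dimensional $\Lambda$-module embeds in some $Z_p$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an orthogonal space of dimension $4r$. Apply \eqref{eq:large} with $j$ in place of $i$ and with $e=1$. For large $j'$, we can then embed $\End(\Omega)$ in the centralizer of $A_j$ in $A_{j'}$, respecting $*$ but not the unit, so that it projects injectively to every simple factor of the centralizer. The multiplication map $A_j \otimes \End(\Omega) \to A$ is then injective, as it is nonzero on each simple factor. Choose a hyperbolic basis $v_1,\ldots,v_{2r},v'_1,\ldots,v'_{2r}$ of $\Omega$. Let $p_s$ be the coordinate projection onto the span of $v_{2s-1}$ and $v_{2s}$, and let $u_s$ be the matrix unit taking $v'_{2s}$ to $v_{2s-1}$. Then $u_s$ and $u_s^*$ are linearly independent, and (1) and (2) follow. Condition (2) implies that $p_s$ is full.

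The map $a \mapsto a(u_s+u_s^*)$ is a $\Lambda$-linear injection $A_j \to Z_{p_s}$. Hence $A_j^{\oplus r}$ embeds in $Z_{p_1+\cdots+p_r}$. For large $j$ the $\Lambda$-module $A_j$ is faithful, which proves the last claim.
\end{proof}

The next lemma moves a tensor into the spaces $Z_{p_s}$.

\begin{lemma} \label{lem:spread}
Let $M \subset A$ be a subspace with $M \cap A^{\fh}=0$, let $D$ be a vector space, and let $\xi \in D \otimes M^{\otimes n}$ be nonzero, with $n \ge 1$. For all large $j$ there are $c_1, \ldots, c_n \in C_j$ with the following property. Take $p_s$ and $u_s$ as in Lemma~\ref{lem:supply}, for any $r$, and put
\[
y_{t,s}=c_tu_s-c_t^*u_s^* \in \fh.
\]
Then the $y_{t,s}$ commute with one another. For distinct $s_1, \ldots, s_n$, the operator $y_{1,s_1} \cdots y_{n,s_n}$ kills $A_j^{\otimes m}$ for $m<n$. It maps $A_j^{\otimes n}$ into the sum of the $n!$ permutations of $Z_{p_{s_1}} \otimes \cdots \otimes Z_{p_{s_n}}$, and it does not kill $\xi$.
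\end{lemma}

\begin{proof}
We have $\xi \in D \otimes M_0^{\otimes n}$ for a finite dimensional $M_0 \subset M$. For large $j$, the space $M_0$ lies in $A_j$, and the maps $\ad c$ with $c \in C_j$ have no common kernel on it. We can therefore choose the $c_t$ so that $\ad c_1 \otimes \cdots \otimes \ad c_n$ does not kill $\xi$.

The element $y_{t,s}$ lies in $Z_{p_s}$, and $Z_{p_s}Z_{p_{s'}}=0$ for all $s$ and $s'$. For $a \in A_j$ we have
\[
[y_{t,s},a]=[c_t,a]u_s-[c_t^*,a]u_s^* \in Z_{p_s}.
\]
Thus the $y_{t,s}$ commute, and each tensor factor $A_j$ can absorb at most one of them. Finally, the component of $y_{1,s_1} \cdots y_{n,s_n} \xi$ in $D \otimes Z_{p_{s_1}} \otimes \cdots \otimes Z_{p_{s_n}}$ is $(\ad y_{1,s_1} \otimes \cdots \otimes \ad y_{n,s_n})\xi$. This is nonzero by Lemma~\ref{lem:supply}(2).
\end{proof}

For isotropic $p$, let $\fh_p=\{c-c^* : c \in pCp\}$. This subalgebra of $\fh$ preserves $Z_p$. In the situation of Lemma~\ref{lem:supply}, the $\fh_{p_s}$ commute with each other, and $\fh_{p_s}$ kills $Z_{p_{s'}}$ for $s \ne s'$.

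\begin{lemma} \label{lem:dense}
Every $\Lambda$-endomorphism of $Z_p$ agrees, on any given finite dimensional subspace, with an element of $U(\fh_p)$. Hence the nonzero multiplicity spaces of the $\Lambda$-module $Z_p$ are pairwise non-isomorphic, absolutely simple $\fh_p$-modules.
\end{lemma}

\begin{proof}
Put $D=pCp$. The element $c-c^*$ acts on $Z_p$ as $c \otimes 1+1 \otimes c \in D \otimes D$. These elements generate the algebra of symmetric tensors in $D \otimes D$.

Let $f$ and $f'$ be primitive central idempotents of $B$; they belong to $C$. The space $fZ_p{f'}^*$ is zero or is a Peirce component of a simple factor of $A$. In the second case it is a simple module over $(fpApf) \otimes (f'pApf')$. Its endomorphisms are scalars, since it has countable dimension over $\bC$. Moreover, $fpApf=fB \otimes fD$. The Jacobson density theorem now shows that $D \otimes D$ is dense in $\End_{B \otimes B}(Z_p)$.

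Given a $\Lambda$-endomorphism and a finite dimensional $\Lambda$-submodule, choose $x \in D \otimes D$ that agrees with the endomorphism on the submodule. Exchanging the two tensor factors of $x$ amounts to conjugating it by $*$. So the symmetrization of $x$ also agrees with the endomorphism there.
\end{proof}

For a self-adjoint idempotent $e \in C$, let $\cN_n(e)$ be the sum of the spaces $Z_p^{\otimes n}$ over all isotropic $p \in eCe$.

\begin{lemma} \label{lem:null}
Let $n \ge 1$.
\begin{enumerate}
\item There is an $\fh$-linear map $\kappa$ from $A^{\otimes n}$ to a finite direct sum of copies of $A^{\otimes (n-1)}$ such that $\cN_n(e)=\ker(\kappa) \cap (eAe)^{\otimes n}$ for every full self-adjoint idempotent $e$.
\item Let $p_1, \ldots, p_n$ be full isotropic idempotents, not necessarily distinct, with $p_s^*p_t=0$ for all $s,t$. Then the $\fh$-module generated by $Z_{p_1} \otimes \cdots \otimes Z_{p_n}$ contains $\cN_n(1)$.
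\item The $\fh$-module $\cN_n(1)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $j$, the space $A_j^{\otimes n}$ is a direct sum of products $X_1 \otimes X'_1 \otimes \cdots \otimes X_n \otimes X'_n$ of blocks. Call a pure tensor in such a product {\bf null} if all pairings among its $2n$ factors vanish, including that of a factor with itself. We use two classical facts, valid when the spaces involved have large dimension compared with $n$.

First, the null tensors span the traceless tensors, that is, the tensors killed by all contractions \cite{weyl,gw}. (Dually, a multilinear form that vanishes on null tensors lies in the ideal generated by the pairings, since that ideal is radical.) Second, by Witt's theorem and its analogue for $\GL$, the null tuples with linearly independent entries form one $H_j$-orbit, and this orbit is dense among all null tuples.

(1) Let $\kappa$ be the direct sum of a basis of the span of the following maps. We either apply a linear form on $A/[\fh,A]$ to one tensor factor, or we replace two tensor factors $a,a'$ by the product $\lambda(a)\lambda'(a')$, where $\lambda,\lambda' \in \Lambda$. These maps kill each $Z_p^{\otimes n}$.

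Conversely, let $\xi \in (eAe)^{\otimes n}$ be killed by $\kappa$, and take $j$ large. The maps of the first kind show that $\xi \in [\fh \cap A_j,A_j]^{\otimes n}$, so the contractions within a single block kill $\xi$. Multiplication in $A_j$ contracts the right factor of one block with the left factor of another. Using matrix units of $B$, the maps of the second kind isolate each such contraction: the contributions of the two simple factors of $A_j$, when there are two, land in different blocks. The involution exchanges left and right factors, so all other contractions between two blocks are obtained as well. Thus each component of $\xi$ is a traceless tensor in $eX_1 \otimes \cdots \otimes eX'_n$. By \eqref{eq:large} and the first fact, it is a sum of null tensors. The factors of each of these lie in the image of an isotropic idempotent $p \in eC_je$, as one sees by choosing an isotropic subspace dual to their span. Hence $\xi \in \cN_n(e)$.

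(2) By \eqref{eq:large}, for large $j$ we can choose linearly independent vectors in $p_1X_1$, $p_1X_1'$, \dots, $p_nX_n$, $p_nX_n'$. Their tensor product is null and lies in $Z_{p_1} \otimes \cdots \otimes Z_{p_n}$. By the second fact, the $H_j$-module it generates contains all null tensors in this product of blocks. For any isotropic $p \in C_j$, the space $(Z_p \cap A_j)^{\otimes n}$ is spanned by null tensors.

(3) Take the $p_s$ from Lemma~\ref{lem:supply}. Then $Z_{p_1} \otimes \cdots \otimes Z_{p_n}$ lies in $\cN_n(1)$, and generates it by (2). It has finite length over $\fh_{p_1} \times \cdots \times \fh_{p_n}$ by Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Polynomial functors}

By a {\bf polynomial functor} we mean a finite direct sum of direct summands of the functors $W \mapsto W^{\otimes n}$, from $\Lambda$-modules to vector spaces. Choose one primitive idempotent $\epsilon_c \in \Lambda$ for each simple $\Lambda$-module. The spaces $W_c=\epsilon_cW$ are the multiplicity spaces of $W$, and our functors are the usual polynomial functors of the tuple $(W_c)$. In particular, they form a semisimple category whose simple objects are absolutely simple. If $P$ is such a functor then $P(N)$ is an $\fh$-module, and natural transformations induce $\fh$-linear maps.

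\begin{lemma} \label{lem:socle}
Let $P$ be a polynomial functor.
\begin{enumerate}
\item The sum of the spaces $P(Z_p)$ over all isotropic $p$ is a finitely generated $\fh$-module. It is generated by $P(Z_p)$ for any one full isotropic $p$.
\item For every nonzero $\fh$-submodule $M \subset P(N)$ there is a nonzero subfunctor $Q \subset P$ such that $Q(Z_p) \subset M$ for all isotropic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:null}. For (2), take a nonzero element of $M$, and let $n$ be the degree of its highest homogeneous component. If $n=0$, the element spans a constant subfunctor and we are done. Otherwise, apply Lemma~\ref{lem:spread} to that component. The operator obtained there kills the lower components. We find that $M$ meets the part of $P(Z_{p_1} \oplus \cdots \oplus Z_{p_n})$ having degree one in each summand. That part is
\[
\bigoplus_{c_1, \ldots, c_n} \Hom(W_{c_1} \otimes \cdots \otimes W_{c_n}, P) \otimes \epsilon_{c_1}Z_{p_1} \otimes \cdots \otimes \epsilon_{c_n}Z_{p_n},
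\]
where $\Hom$ denotes natural transformations of functors of $W$. By Lemma~\ref{lem:dense}, the nonzero spaces $\epsilon_{c_1}Z_{p_1} \otimes \cdots \otimes \epsilon_{c_n}Z_{p_n}$ are pairwise non-isomorphic, absolutely simple modules over $\fh_{p_1} \times \cdots \times \fh_{p_n}$. So $M$ contains the image of one of them under a nonzero natural transformation. Compose this transformation with $\epsilon_{c_1} \otimes \cdots \otimes \epsilon_{c_n}$. We obtain a nonzero natural map $\zeta \colon W^{\otimes n} \to P(W)$ with $\zeta(Z_{p_1} \otimes \cdots \otimes Z_{p_n}) \subset M$. By Lemma~\ref{lem:null}(2), we can take $Q$ to be the image of $\zeta$.
\end{proof}

The last lemma of this section is Draisma's differentiation argument \cite{draisma}, in the form that we need.

\begin{lemma} \label{lem:derivative}
Let $P$ and $R$ be homogeneous polynomial functors of degree $d \ge 1$, with $R$ simple, and put $\cS(W)=\Sym(P(W) \oplus R(W))$. Let $W_0$ be finite dimensional, let $f \in \cS(W_0)$, and let $Q \subset \cS$ be the subfunctor generated by $f$. Let $g$ be the partial derivative of $f$ with respect to a member of a basis of $R(W_0)$. Then there is a linear map $q \colon R(W) \to \cS(W_0 \oplus W)$, natural in $W$, such that
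\[
gx-q(x) \in Q(W_0 \oplus W) \quad \text{for all $x \in R(W)$.}
\]
It takes values in the subalgebra generated by $P(W_0 \oplus W)$ and the kernel of the projection $R(W_0 \oplus W) \to R(W)$.
\end{lemma}

\begin{proof}
The part of $\cS(W_0 \oplus W)$ of degree $d$ in $W$ is the direct sum of $\cS(W_0) \otimes R(W)$ and a functor with values in the stated subalgebra. Project the degree $d$ part of $Q(W_0 \oplus W)$ to the first summand. As $R$ is absolutely simple, the image is $\mathfrak{b} \otimes R(W)$ for a subspace $\mathfrak{b} \subset \cS(W_0)$. Now take $W=W_0$, and push $f$ forward along the diagonal map $W_0 \to W_0 \oplus W_0$. The degree $d$ part of the result projects to $\sum_x (\partial f/\partial x) \otimes x$, where $x$ runs over the basis of $R(W_0)$. Hence $g \in \mathfrak{b}$. By semisimplicity the projection has a natural section over $g \otimes R(W)$, and this defines $q$.
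\end{proof}

\section{The pure case} \label{s:pure}

When $\fh$ acts on a ring by derivations, we write $\langle X \rangle$ for the smallest $\fh$-stable radical ideal containing a subset $X$. The following proposition says that stable prime ideals are finitely generated after inverting one element.

\begin{proposition} \label{prop:generic}
Let $d \ge 1$, and assume that for every $i$ all $\fh^{(i)}$-modules of order at most $d-1$ are radically noetherian. Fix $i$, and use the notation of \S\ref{s:prelim}. Let $P$ be a polynomial functor of degree at most $d$, and let $\fp$ be an $\fh$-stable prime ideal of $S=\Sym(P(N))$. Then there are a finite set $X \subset \fp$ and an element $h \notin \fp$ such that $h\fp \subset \langle X \rangle$.
\end{proposition}

This completes the proof of the main theorem, as we now show.

\begin{corollary}
For all $i$ and $d$, every $\fh^{(i)}$-module of order at most $d$ is radically noetherian. In particular, Theorem~\ref{thm:main} holds if $\fg$ is pure.
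\end{corollary}

\begin{proof}
We use induction on $d$, the case $d=0$ being Hilbert's basis theorem. Since $A=A^{\fh} \oplus N$, it is enough to treat the modules $P(N)$ of the proposition. We must show that every stable radical ideal of $S$ is $\langle X \rangle$ for some finite $X$.

Let $J$ be a stable radical ideal, let $ab \in J$, and let $y \in \fh$. Multiplying $y(ab)$ by $a\,y(b)$ shows that $a\,y(b) \in J$. Thus $(J:a)$ is again stable and radical. It follows that $\langle X \rangle \langle X' \rangle \subset \langle XX' \rangle$ for any subsets $X$ and $X'$.

Suppose some stable radical ideal is not finitely generated in this sense. By Zorn's lemma there is a maximal such ideal $\fp$. For each $a \notin \fp$ we then have $\langle \fp,a \rangle=\langle X_a,a \rangle$ for a finite set $X_a \subset \fp$. If $a,b \notin \fp$ and $ab \in \fp$, then $\fp^2 \subset \langle X_a,X_b,ab \rangle$. This forces $\fp=\langle X_a,X_b,ab \rangle$, which is impossible. So $\fp$ is prime. With $X$ and $h$ as in the proposition, we find
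\[
\fp^2 \subset \fp\, \langle X_h,h \rangle \subset \langle X_h, h\fp \rangle \subset \langle X_h,X \rangle.
\]
Thus $\fp=\langle X_h,X \rangle$, a contradiction.

For the last statement, note that each skew element of $A_j$ is the sum of an element of $\fg_j$ and a central element of $A_j$. So every $\fg$-stable ideal of $\Sym(E(\fg))$ is stable under all skew elements of $A$, and in particular under $\fh^{(1)}$. As $\fg \subset A$, the $\fh^{(1)}$-module $E(\fg)$ has finite order.
\end{proof}

The proof of the proposition uses one more lemma. It says that variables of lower order cannot create relations among independent variables of order $d$.

\begin{lemma} \label{lem:cylinder}
Let $\fh$ act by derivations on a domain $D$. Let $E'$ be an $\fh$-module of order at most $d-1$. Let $E''$ be a submodule of a finite direct sum of copies of $M^{\otimes d}$, where $M \subset A$ is a submodule with $M \cap A^{\fh}=0$. Suppose we are given $\fh$-linear maps from $E'$ and $E''$ to $D$ such that $\Sym(E'') \to D$ is injective. Let $D_0$ be the subalgebra generated by the image of $E'$. Then $D_0 \otimes \Sym(E'') \to D$ is injective.
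\end{lemma}

\begin{proof}
Suppose not, and take a nonzero element $\Phi$ of the kernel having least degree in $E''$. This degree is positive. Write $\Phi$ as a polynomial in linearly independent $x_1, \ldots, x_m \in E''$, with coefficients that are polynomials in the images of finitely many $w_a \in E'$. Let $\Phi_l \in D$ be the image of $\partial \Phi/\partial x_l$. By minimality, the element $\xi=\sum_l \Phi_l \otimes x_l$ of $D \otimes E''$ is nonzero.

Apply Lemma~\ref{lem:spread} to $\xi$. Take $j$ so large that the $x_l$ lie in a sum of copies of $A_j^{\otimes d}$, and the $w_a$ lift to a sum of spaces $A_j^{\otimes n}$ with $n<d$. Use $dr$ idempotents, divided into $d$ groups of size $r$. Let $\sigma$ be a set of indices containing at most one from each group. Write $y_\sigma$ for the product of the $y_{t,s}$ over $s \in \sigma$, where $t$ is the group of $s$. Let $D_r$ be the subfield of the fraction field of $D$ generated by the $y_\sigma w_a$ and $y_\sigma x_l$ with $|\sigma|<d$. It contains the $\Phi_l$, and its transcendence degree over $\bk$ is $O(r^{d-1})$.

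Now let $|\sigma|=d$. Then $y_\sigma w_a=0$ for all $a$. Applying $y_\sigma$ to the relation $\Phi=0$ and using the Leibniz rule, we get
\begin{equation} \label{eq:relations}
\textstyle\sum_l \Phi_l \cdot y_\sigma x_l \in D_r.
\end{equation}
Let $Y \subset E''$ be the span of the $y_\sigma x_l$ with $|\sigma|=d$. By Lemma~\ref{lem:spread}, the $r^d$ elements $\sum_l \Phi_l \otimes y_\sigma x_l$ of $D_r \otimes Y$ are nonzero. They are linearly independent over $D_r$, because they involve different sets of the independent subspaces $Z_{p_s}$. By \eqref{eq:relations}, the field generated by $D_r$ and $Y$ has transcendence degree at most
\[
\dim Y-r^d+O(r^{d-1})
\]
over $\bk$. For large $r$ this contradicts the injectivity of $\Sym(Y) \to D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Decompose $P$ into simple functors, and group them as $P=P_1 \oplus P_2 \oplus P_3$. Here $P_3$ collects the summands of degree less than $d$. Among the others, $P_2$ is a maximal collection such that $\fp \cap \Sym(P_2(N))=0$, and $P_1$ is the rest. We will solve for the variables of $P_1$ in terms of those of $P_2$ and variables of lower order.

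\emph{Step 1: equations.} Let $R$ be one of the simple summands of $P_1$, and let $\cS(W)=\Sym(P_2(W) \oplus R(W))$. Let $\fa \subset \cS$ be the sum of all subfunctors $Q$ of finite length such that $Q(Z_p) \subset \fp$ for every isotropic $p$. By the maximality of $P_2$ we have $\fp \cap \cS(N) \ne 0$, so $\fa \ne 0$ by Lemma~\ref{lem:socle}(2). Choose a finite dimensional $W_0$ and a nonzero $f \in \fa(W_0)$ whose degree is as small as possible. Let $Q_R \subset \fa$ be the subfunctor generated by $f$.

By Lemma~\ref{lem:supply}, $W_0$ embeds in some $Z_p$, so $f$ does not belong to $\Sym(P_2(W_0))$. It therefore has a nonzero partial derivative $g$ with respect to a basis vector of $R(W_0)$. By minimality, $g \notin \fa(W_0)$. Apply Lemma~\ref{lem:socle}(1) to the subfunctor generated by $g$. It shows that for \emph{every} full isotropic $p$, there is a $\Lambda$-linear map $\varphi \colon W_0 \to Z_p$ with $\varphi_*g \notin \fp$.

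Let $J \subset \fp$ be the stable radical ideal generated by the spaces $Q_R(Z_p)$, for all $R$ and all isotropic $p$. By Lemma~\ref{lem:socle}(1), $J=\langle X_0 \rangle$ for a finite set $X_0$.

\emph{Step 2: corners.} Choose $p_1, \ldots, p_{2d+1}$ as in Lemma~\ref{lem:supply}. For $1 \le \alpha \le 2d+1$, put
\[
e_\alpha=p_\alpha+p_\alpha^*, \qquad \bar{e}_\alpha=1-e_\alpha, \qquad N_\alpha=N \cap \bar{e}_\alpha A \bar{e}_\alpha.
\]
The idempotent $\bar{e}_\alpha$ is self-adjoint and full. For each $R$ and $\alpha$, choose $\varphi \colon W_0 \to Z_{p_\alpha}$ such that $h_{R,\alpha}=\varphi_*g \notin \fp$. Let $h \notin \fp$ be the product of all the $h_{R,\alpha}$.

Apply Lemma~\ref{lem:derivative} with $W=N_\alpha$, and push forward along the map $W_0 \oplus N_\alpha \to N$ given by $\varphi$ and the inclusion. We obtain a linear map
\[
\eta_{R,\alpha} \colon R(N_\alpha) \to S, \qquad \eta_{R,\alpha}(x)=h_{R,\alpha}\,x-q_{R,\alpha}(x).
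\]
If $p \in \bar{e}_\alpha C \bar{e}_\alpha$ is isotropic then so is $p_\alpha+p$, and by naturality $\eta_{R,\alpha}$ maps $R(Z_p)$ into $Q_R(Z_{p_\alpha+p}) \subset J$. So $\eta_{R,\alpha}$ induces a map to $S/J$ from
\[
E_{R,\alpha}=R(N_\alpha) \big/ \textstyle\sum_p R(Z_p),
\]
where the sum is over the isotropic $p \in \bar{e}_\alpha C \bar{e}_\alpha$.

Put $e_0=1-\sum_\alpha e_\alpha$, and let $N^\circ$ be the sum of the $\Lambda$-modules $N \cap (e_\alpha Ae_\beta+e_\beta Ae_\alpha)$ for $0 \le \alpha,\beta \le 2d+1$. It has finite codimension in $N$. Any $d$ of its summands involve at most $2d$ indices, and so lie in a common $N_\alpha$. Since $R$ is a summand of the $d$th tensor power, we conclude that
\begin{equation} \label{eq:cover}
R(N^\circ) \subset \textstyle\sum_\alpha R(N_\alpha).
\end{equation}

\emph{Step 3: a smaller Lie algebra.} Choose $i' \ge i$ such that $A_{i'}$ contains the $e_\alpha$, the images of all the maps $\varphi$, and a complement to $N^\circ$ in $N$. Put $\fh'=\fh^{(i')} \subset \fh$ and $F=N^{\fh'}$. Then $F$ is a finite dimensional $\Lambda$-module that contains the images of the maps $\varphi$, and $N=N^\circ+F$. Choose a $\Lambda$-stable complement $N'$ to $F$ in $N$ that contains $[\fh',N]$. It is $\fh'$-stable and has no nonzero $\fh'$-invariants. The decomposition $N=F \oplus N'$ gives
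\[
P(N)=P_1(N') \oplus P_2(N') \oplus E_0,
\]
where $E_0$ is the sum of $P_3(N)$ and the part of $(P_1 \oplus P_2)(N)$ of positive degree in $F$.

As an $\fh'$-module, $E_0$ has order at most $d-1$. So does each $E_{R,\alpha}$, by Lemma~\ref{lem:null}(1) with $e=\bar{e}_\alpha$. The maps $\eta_{R,\alpha}$ are $\fh'$-linear, because $\fh'$ kills the images of the maps $\varphi$ and acts on $N_\alpha$ by $\Lambda$-endomorphisms. Let $E'$ be the direct sum of $E_0$ and all the $E_{R,\alpha}$. We have constructed an $\fh'$-equivariant algebra homomorphism
\[
\pi \colon \Sym(E') \otimes \Sym(P_2(N')) \to S/J.
\]

Each $h_{R,\alpha}$ lies in $\Sym(E_0)$. We claim that $\pi$ becomes surjective after inverting $h$. Its image contains $E_0$ and $P_2(N)$. By the last sentence of Lemma~\ref{lem:derivative}, it therefore contains the values of $q_{R,\alpha}$. It also contains the values of $\eta_{R,\alpha}$, and hence it contains $h_{R,\alpha}R(N_\alpha)$. Since $N=N^\circ+F$, we have $R(N) \subset R(N^\circ)+E_0$. The claim now follows from \eqref{eq:cover}.

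\emph{Step 4: conclusion.} Let $\fq$ be the kernel of $\Sym(E') \to S/\fp$. It is an $\fh'$-stable prime ideal. By the choice of $P_2$, the map $\Sym(P_2(N')) \to S/\fp$ is injective. Lemma~\ref{lem:cylinder}, applied to $\fh'$ and $M=N'$, thus shows that $\pi^{-1}(\fp/J)$ is generated by $\fq$. By Step~3, the ideal $\fp/J$ is generated by $\pi(\fq)$ after inverting $h$.

By hypothesis, $E'$ is a radically noetherian $\fh'$-module. So $\fq$ is generated, as an $\fh'$-stable radical ideal, by finitely many elements. Lift their images in $S/J$ to $\fp$, and let $X$ consist of these lifts together with $X_0$. The preimage of $\langle X \rangle/J$ in $\Sym(E')$ is $\fh'$-stable and radical, so it contains $\fq$. Hence $\fp$ and $\langle X \rangle$ agree after inverting $h$. As $\langle X \rangle$ is radical, we obtain $h\fp \subset \langle X \rangle$.
\end{proof}

\section{Some counterexamples} \label{s:counter}

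Theorem~\ref{thm:main} becomes false if the $\fg_j$ are only assumed to be semisimple, even when their union is simple. Let $n_j=2 \cdot j!$, and let $\fg_j$ be the product of $j$ copies of $\fsl_{n_j}$. Consider the $(j+1) \times j$ matrix whose first $j$ rows have $2$ on the diagonal and $1$ elsewhere, and whose last row repeats the first. Its rows sum to $j+1$, so it is the matrix of multiplicities of a block diagonal embedding $\fg_j \subset \fg_{j+1}$. All its entries are positive, so the union $\fg$ is simple.

The invariant bilinear forms on $\fg_j$ form a space of dimension $j$, spanned by the trace forms of the factors. Our matrix has rank $j$, so each of them extends to $\fg_{j+1}$, and hence to $\fg$. Let $Y_j$ be the set of invariant bilinear forms on $\fg$ that vanish on $\fg_j \times \fg_j$. The $Y_j$ form a strictly descending chain of stable closed subsets of the dual of $\fg \otimes \fg$.

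The division into two cases also reflects a real difference: Proposition~\ref{prop:transfer} fails for $\fg=\fsl_{2^\infty}$. Let $\mu$ be the map from $\fg \otimes \fg$ to the union of the algebras $\End(V_j)$ given by matrix multiplication. Put $Y=\ker \mu$ and $Y'=\mu^{-1}(\bk \cdot 1)$. The Casimir tensor of $\fg_1$ lies in $Y' \setminus Y$. If an element of $Y'$ is supported in a proper corner of $V_j$, then its image under $\mu$ is a scalar matrix of less than full rank, so the element lies in $Y$. Thus $Y$ and $Y'$ generate distinct stable prime ideals $I$ and $I'$ of $\Sym(\fg \otimes \fg)$ with $\tilde{I}=\tilde{I}'$. The zero set of $I$ consists of the forms $\lambda(xy)$, and the zero set of $I'$ consists of those with $\lambda(1)=0$. No small corner detects the invariant $\lambda(1)$.

\end{document}
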